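# Buchmüller Scaling and Sharp Limits on Diffraction in an Arbitrary Color Field

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that, for quark pair production in an arbitrary SU(3) background field, the rapidity-gap cross-section is limited by the scaling violation of the inclusive cross-section. In the eikonal approximation, $F_2^D(Q^2)\le 2[F_2(Q^2)-F_2(Q^2/4)]$ at every $Q^2$. Under the hypothesis of the Pumplin bound the factor 2 is replaced by 1. Both limits are sharp. No such field can therefore combine a gap fraction of 1/8 or 1/9 with logarithmic scaling violation at all $Q^2$. For a large uniform target we obtain the sharp limit $F_T^{el}\le\partial F_T/\partial\ln Q^2$, the largest possible Buchmüller coefficient at each $\beta$, and a necessary and sufficient condition for the diffractive and inclusive $x$-dependence to agree up to bounded factors.

## 1. INTRODUCTION

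The diffractive and inclusive cross-sections measured at HERA have nearly the same energy dependence. Buchmüller [1] expressed this as the scaling relation

$$x_P F_2^{D(3)}(x_P,\beta,Q^2)\simeq C\,F_2(x_P,Q^2). \tag{1.1}$$

Buchmüller and Hebecker [2] obtained (1.1) by letting a background field randomize the color of a quark pair made in photon-gluon fusion. The gap fraction $R=F_2^D/F_2$ is then 1/9. White [3] identified the field with the condensate of a Super-Critical Pomeron and found $R=1/8$. He also argued that the scaling can be exact asymptotically only if the Pomeron is Critical.

The background field was later formulated in terms of Wilson lines [4,5], in agreement with the dipole picture [6]. For a smooth field, the quark pair contribution to $R$ then falls like $1/\ln Q^2$, with a field-dependent coefficient. This contribution has been evaluated for Gaussian fields and in saturation models [5,7,8], and recently for JIMWLK-evolved fields [9]. Current reviews are [10]. The standard limit that needs no model of the field is still Pumplin's $R\le1/2$ [11], which does not depend on $Q^2$.

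Here we ask how large a gap fraction *any* background field can produce. The answer is fixed by the inclusive structure function alone.

- For every ensemble of SU(3) fields, with target dissociation included,
$$R\le 2\left[1-\frac{F_2(Q^2/4)}{F_2(Q^2)}\right]. \tag{1.2}$$
- If the amplitudes are absorptive, as in Pumplin's argument,
$$R\le 1-\frac{F_2(Q^2/4)}{F_2(Q^2)}. \tag{1.3}$$
- For transverse photons and a large uniform target that stays intact,
$$R\le\frac{\partial\ln F_T}{\partial\ln Q^2}. \tag{1.4}$$

All three limits are sharp for massless quarks, and the first two remain valid with quark masses. They require no weak-field, Gaussian, large-$N_c$ or twist expansion. We are not aware of an earlier limit of this kind. Like the factors 1/9 and 1/8, they refer to the quark-antiquark final state. Gluons enter in Section 8.

Section 2 sets out the formalism, and Section 3 recalls the known limits. Sections 4 and 5 supply the two ingredients of the argument, an inequality for three Wilson lines and two properties of the photon coupling. In Section 6 we derive (1.2) and (1.3), show that they are sharp, and apply them to the factor 1/8. Section 7 treats uniform targets. In Section 8 we return to (1.1) at fixed $\beta$. Section 9 comments on the scope of the results.

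## 2. THE BACKGROUND FIELD FORMALISM

A fast quark crossing the target at transverse position $\mathbf b$ is rotated by a Wilson line $U(\mathbf b)\in SU(3)$. The target is an ensemble of such functions, each equal to 1 outside a bounded region. We write $\langle\cdots\rangle$ for the ensemble average and define

$$S(\mathbf b,\mathbf b')=\tfrac13\,{\rm tr}\,U(\mathbf b)U^\dagger(\mathbf b'),\qquad T=1-S,\qquad \|X\|^2=\tfrac13\,{\rm tr}\,XX^\dagger . \tag{2.1}$$

For a pair of separation $\mathbf r$, the total and color-singlet cross-sections are

$$\sigma(\mathbf r)=2\int d^2b\;{\rm Re}\langle T(\mathbf b+\mathbf r,\mathbf b)\rangle=\int d^2b\,\langle\|U(\mathbf b+\mathbf r)-U(\mathbf b)\|^2\rangle , \tag{2.2}$$

$$\sigma^D(\mathbf r)=\int d^2b\,\langle|T(\mathbf b+\mathbf r,\mathbf b)|^2\rangle . \tag{2.3}$$

Both are even in $\mathbf r$. The inclusive structure function, and the diffractive one integrated over mass and momentum transfer, are [5,6]

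$$F(Q^2)=\int\frac{d^2r}{r^4}\,w(Qr)\,\sigma(\mathbf r),\qquad F^D(Q^2)=\int\frac{d^2r}{r^4}\,w(Qr)\,\sigma^D(\mathbf r). \tag{2.4}$$

Here $F$ stands for $F_T$, $F_L$ or $F_2=F_T+F_L$, and is assumed finite. For massless quarks, with $\zeta=z(1-z)$ and $\mathcal N=3\sum e_q^2/8\pi^4$,

$$w_T(u)=\mathcal N u^4\int_0^1dz\,(1-2\zeta)\,\zeta K_1^2(u\sqrt\zeta),\qquad w_L(u)=\mathcal N u^4\int_0^1dz\,4\zeta^2K_0^2(u\sqrt\zeta). \tag{2.5}$$

These weights are positive and bounded, and are $O(u^2)$ at small $u$.

Equations (2.2)–(2.5) are our physical input. The ensemble may depend on $x$ in any way, but *the same ensemble is used on both sides of every inequality*. As usual at leading $\ln(1/x)$, we do not distinguish $x$ from $x_P$ in the integral over the pair mass.

We also need the Good–Walker form of diffraction [11]. Divide the ensemble into classes $\alpha$ with probabilities $p_\alpha$, and let $T_\alpha=1-S_\alpha$ be the average of $T$ within a class. Set

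$$\sigma^{GW}(\mathbf r)=\sum_\alpha p_\alpha\int d^2b\,|T_\alpha(\mathbf b+\mathbf r,\mathbf b)|^2\;\le\;\sigma^D(\mathbf r), \tag{2.6}$$

and define $F^{GW}$ as in (2.4). With a single class the target stays intact, and we write $\sigma^{el}$ and $F^{el}$. We call the amplitudes *absorptive* if every $S_\alpha$ is real and non-negative.

Finally, a change of variable in (2.4) gives

$$\int\frac{d^2r}{r^4}\,w(Qr)\,\sigma(\lambda\mathbf r)=\lambda^2F(Q^2/\lambda^2). \tag{2.7}$$

## 3. CONVENTIONAL UNITARITY LIMITS

Since $|S|\le1$, we have $|T|^2\le2\,{\rm Re}\,T$ and hence $F^D\le F$. For absorptive amplitudes $T_\alpha^2\le T_\alpha$, which gives the Pumplin bound $F^{GW}\le F/2$. Its use in hard diffraction is discussed in [12]. Both arguments treat each dipole separately.

Two other model-independent approaches are close to ours. Ewerz, von Manteuffel and Nachtmann [13] used $\sigma\ge0$ to limit ratios of inclusive structure functions at different $Q^2$. Giraud and Peschanski [14] used Fourier positivity, including the positivity of $3\times3$ matrices, to test translation-invariant dipole models. Neither gives a limit on diffraction.

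There is also a classical inequality for a real characteristic function [15],

$$2S(r)^2\le1+S(2r). \tag{3.1}$$

It bounds a quadratic expression by a linear one at twice the distance. By (2.7), that is the structure needed to bound $F^D$ by $F$. However, a proton is not translation invariant, and $S$ is complex for an individual field. The next Section provides replacements for (3.1) that allow for this.

## 4. THREE WILSON LINES

We first note that every $V\in SU(3)$ has ${\rm Re\,tr}\,V\ge-3/2$. Indeed, if its eigenphases are $\theta_1$, $\theta_2$ and $-\theta_1-\theta_2$, then

$$3+2\,{\rm Re\,tr}\,V=|1+e^{i\theta_1}+e^{-i\theta_2}|^2 . \tag{4.1}$$

The matrices $e^{\pm2\pi i/3}V$ are also in SU(3). Applying (4.1) to them shows that $T=1-\frac13{\rm tr}\,V$ satisfies

$$\sqrt3\,|{\rm Im}\,T|\le{\rm Re}\,T. \tag{4.2}$$

(The restricted range of SU(3) traces was used to limit the Odderon in [16].) Thus any two amplitudes differ in phase by at most $60^\circ$.

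Now take three equally spaced Wilson lines, $U_0=U(\mathbf b)$ and $U_\pm=U(\mathbf b\pm\mathbf r)$, and let $T_\pm=1-\frac13{\rm tr}\,U_\pm U_0^\dagger$. By (4.2), ${\rm Re}\,T_+T_-^*\ge0$. Using also $|\frac13{\rm tr}\,X|\le\|X\|$ with $X=(U_++U_--2U_0)U_0^\dagger$, we obtain

$$|T_+|^2+|T_-|^2\le|T_++T_-|^2\le\|U_++U_--2U_0\|^2 . \tag{4.3}$$

By the parallelogram law the right side equals

$$2\|U_+-U_0\|^2+2\|U_--U_0\|^2-\|U_+-U_-\|^2 . \tag{4.4}$$

We integrate over $\mathbf b$ and average. The left side of (4.3) becomes $2\sigma^D(\mathbf r)$, and (4.4) becomes $4\sigma(\mathbf r)-\sigma(2\mathbf r)$. Therefore, *for every ensemble*,

$$\sigma^D(\mathbf r)\le2\left[\sigma(\mathbf r)-\tfrac14\sigma(2\mathbf r)\right]. \tag{4.5}$$

The bracket vanishes if $\sigma\propto r^2$. Singlet exchange is thus limited by the departure from exact color transparency.

For absorptive amplitudes we gain a factor of two. Within one class, regard $U_0$ and $U_\pm$ as unit vectors $n_0$ and $n_\pm$ for the scalar product $\frac13\langle{\rm tr}\,XY^\dagger\rangle_\alpha$. Their scalar products are the averaged amplitudes $S_+$, $S_-$ and $S_{+-}\ge0$. The operator $|n_+\rangle\langle n_+|+|n_-\rangle\langle n_-|$ has largest eigenvalue $1+S_{+-}$. Its expectation value in $n_0$ therefore gives

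$$S_+^2+S_-^2\le1+S_{+-},\qquad\text{i.e.}\qquad T_+^2+T_-^2\le2T_++2T_--T_{+-}. \tag{4.6}$$

Integrating over $\mathbf b$ and summing over classes,

$$\sigma^{GW}(\mathbf r)\le\sigma(\mathbf r)-\tfrac14\sigma(2\mathbf r). \tag{4.7}$$

## 5. DEPENDENCE ON $Q^2$ AND ON THE QUARK MASS

We need two properties of the inclusive structure functions, valid for every ensemble.

- For massless quarks, $F_T$ is an increasing, convex function of $\ln Q^2$.
- At fixed $Q^2$, $F_2$ decreases when the quark mass increases.

Plancherel's theorem applied to (2.2) gives

$$\sigma(\mathbf r)=2\int d\nu(\mathbf k)\,(1-\cos\mathbf k\cdot\mathbf r), \tag{5.1}$$

where $\nu\ge0$ is the power spectrum of $U-1$. It is therefore enough to consider one value of $\mathbf k$. With $v=y(1-y)$, the standard Feynman-parameter forms of the photon impact factor are

$$\int d^2r\,2(1-\cos\mathbf k\cdot\mathbf r)\,K_0^2(\epsilon r)=\frac{\pi k^2}{\epsilon^2}\int_0^1\frac{2v\,dy}{\epsilon^2+vk^2}, \tag{5.2}$$

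$$\int d^2r\,2(1-\cos\mathbf k\cdot\mathbf r)\,\epsilon^2K_1^2(\epsilon r)=\pi k^2\int_0^1\frac{(1-2v)\,dy}{\epsilon^2+vk^2}. \tag{5.3}$$

To check them, put $D_1=p^2+\epsilon^2$ and $D_2=(\mathbf p+\mathbf k)^2+\epsilon^2$. The left sides are the $\mathbf p$ integrals of $(D_1^{-1}-D_2^{-1})^2$ and of $k^2/D_1D_2-\epsilon^2(D_1^{-1}-D_2^{-1})^2$, respectively.

For massless quarks $\epsilon^2=\zeta Q^2$, and (5.3) gives

$$F_T=\int d\nu\;k^2f(Q^2/k^2),\qquad f(s)=\pi\mathcal N\int_0^1dz\int_0^1dy\,\frac{(1-2\zeta)(1-2v)\,s}{\zeta s+v}. \tag{5.4}$$

For $0<{\rm Re}\,\gamma<1$, the familiar Mellin transform of $f$ can be arranged as a product of Euler beta functions,

$$\begin{aligned}\int_0^\infty ds\,s^{-\gamma-1}f(s)&=4\pi\mathcal N\,\Gamma(\gamma)\Gamma(1-\gamma)\,B(2+\gamma,\gamma)\,B(3-\gamma,1-\gamma)\\&=\frac{8\pi\mathcal N}{\gamma^2}\,B(1+\gamma,1+\gamma)\,B(2+\gamma,1-\gamma)\,B(3-\gamma,1-\gamma).\end{aligned} \tag{5.5}$$

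Now $s_0^{-\gamma}/\gamma^2$ is the transform of $\ln_+(s/s_0)\equiv\max\{\ln(s/s_0),0\}$. Inserting the integral for each beta function, and using uniqueness of the transform, we find

$$f(s)=8\pi\mathcal N\int_{[0,1]^3}d^3t\;t_2t_3^2\,\ln_+\!\left[\frac{s\,t_1(1-t_1)\,t_2}{(1-t_2)\,t_3(1-t_3)}\right]. \tag{5.6}$$

This is a positive superposition of increasing convex functions of $\ln s$, which proves the first property. It also shows that $F_T'\equiv\partial F_T/\partial\ln Q^2$ rises monotonically to

$$F'_\infty=\frac{4\pi\mathcal N}{3}\int d\nu\,k^2\equiv\frac{\alpha_s}{3\pi}\sum e_q^2\;xg(x). \tag{5.7}$$

The last equality is the usual definition of the gluon density of the field [5]. It is finite for a smooth field, but may be infinite for a rough one.

For a quark of mass $m$ we have $\epsilon^2=\zeta Q^2+m^2$. In $F_2$, the factor $w/r^4$ is replaced by [6]

$$\mathcal NQ^2\int_0^1dz\,\left[(1-2\zeta)\,\epsilon^2K_1^2(\epsilon r)+(m^2+4\zeta^2Q^2)K_0^2(\epsilon r)\right], \tag{5.8}$$

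with only that flavor kept in $\mathcal N$. Put $\tau=\zeta(1-4\zeta)Q^2/\epsilon^2\le1-4\zeta$. By (5.2) and (5.3), the contribution of given $z$ and $\mathbf k$ is a positive, $m$-independent multiple of

$$H=\int_0^1dy\,\frac{(1-2\zeta)(1-2v)+2v(1-\tau)}{\epsilon^2+vk^2}. \tag{5.9}$$

An integration by parts gives

$$\int_0^1\frac{2v\,dy}{\epsilon^2+vk^2}=\epsilon^2\int_0^1\frac{(1-4v)\,dy}{(\epsilon^2+vk^2)^2}. \tag{5.10}$$

Using this together with $\partial\tau/\partial m^2=-\tau/\epsilon^2$, we obtain

$$-\frac{\partial H}{\partial m^2}=\int_0^1dy\,\frac{(1-2\zeta-\tau)(1-2v)+2v}{(\epsilon^2+vk^2)^2}\ge0, \tag{5.11}$$

which proves the second property.

## 6. DEEP-INELASTIC SCATTERING

We integrate (4.5) and (4.7) with the positive weight in (2.4) and use (2.7). For each of $F_T$, $F_L$ and $F_2$, and at every $Q^2$, the result is

$$F^D(Q^2)\le2\left[F(Q^2)-F(Q^2/4)\right]\qquad\text{(any field)}, \tag{6.1}$$

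$$F^{GW}(Q^2)\le F(Q^2)-F(Q^2/4)\qquad\text{(absorptive amplitudes)}. \tag{6.2}$$

With a quark mass, the same rescaling makes the subtracted term $F(Q^2/4,m/2)$. By (5.11), $F_2(Q^2/4,m/2)\ge F_2(Q^2/4,m)$. Hence *for $F_2$ both limits hold unchanged with massive quarks*, flavor by flavor. This establishes (1.2) and (1.3). From now on the quarks are massless.

To show that the limits are sharp, let $F$ be $F_2$ or $F_T$ and put $\rho=F(Q^2/4)/F(Q^2)$. We construct the two ends of the line $R=2(1-\rho)$, $\frac12\le\rho\le1$. Since dilating a field is equivalent to increasing $Q$, both can be approached at any fixed $Q^2$.

First take any non-trivial smooth field. By (5.7), $F_T\sim F'_\infty\ln Q^2$, while $F_L$ stays bounded by (5.2). Thus $\rho\to1$, and (6.1) gives $R\to0$.

Next take $U=e^{2\pi i/3}$ inside a disk of radius $a$ and $U=1$ outside. Then $|S|=1$ everywhere, so $\sigma^D=\sigma$ and $R=1$. Only pairs that straddle the edge scatter. This gives $\sigma\le12ar$, with $\sigma/12ar\to1$ as $r/a\to0$. By dominated convergence,

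$$\frac{F(Q^2)}{Qa}\to24\pi\int_0^\infty\frac{du}{u^2}\,w(u)\qquad(Qa\to\infty), \tag{6.3}$$

so that $\rho\to1/2$. The discontinuity is not essential. We can instead use $U=\exp[i\chi\,{\rm diag}(1,1,-2)]$, with $\chi$ falling smoothly from $2\pi/3$ to 0 over a distance $\delta$, and let $Q\delta\to0$.

The three quantities $F(Q^2)$, $F(Q^2/4)$ and $F^D(Q^2)$ are linear in the ensemble. Mixtures of the two fields therefore approach every point of the line joining $(\rho,R)=(1,0)$ to $(\frac12,1)$.

For (6.2) we use two classes. The first is a smooth field in an SU(2) subgroup, weak enough that $S\ge0$. In the second, $U$ inside the disk takes the three values $1,e^{\pm2\pi i/3}$ with equal probability. Then $T_\alpha$ is 0 or 1, so that $R=1/2$ and again $\rho\to1/2$. Mixtures approach every point of $R=1-\rho$.

Thus *neither limit can be lowered at any value of $\rho$ between 1/2 and 1*. Throughout this range they are stronger than those of Section 3.

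As an illustration, take the inclusive form used in [2,3],

$$F_2\propto\tfrac23+\ln(Q^2/m_g^2),\qquad m_g\simeq1\ {\rm GeV}. \tag{6.4}$$

Then (6.2) gives $R\le\ln4/[\frac23+\ln(Q^2/m_g^2)]$. This is 0.47, 0.26 and 0.18 at $Q^2=10$, 100 and 1000 GeV$^2$. A fraction 1/8 is therefore allowed in the range where it was proposed.

It cannot persist, however. Since $1-\rho\le-\ln\rho$, (6.1) implies

$$\sum_{n=1}^NR(4^nQ_0^2)\le2\ln\frac{F_2(4^NQ_0^2)}{F_2(Q_0^2)}. \tag{6.5}$$

*A gap fraction bounded away from zero forces $F_2$ to grow as a power of $Q^2$.* In particular, $R\ge1/8$ requires $F_2(Q^2)\ge\frac{16}{15}F_2(Q^2/4)$, which contradicts (6.4) at large $Q^2$. The eventual decrease of $R$ was known for smooth fields [4]. Equation (6.5) shows that no choice of field, however strong or rough, can reconcile a constant $R$ with logarithmic scaling violation.

Finally, convexity converts (6.1) into a limit in terms of the local slope or the gluon density,

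$$F_T^D\le4\ln2\;F_T'(Q^2)\le4\ln2\;\frac{\alpha_s}{3\pi}\sum e_q^2\,xg(x). \tag{6.6}$$

## 7. LARGE UNIFORM TARGETS

We now consider the idealization used for large nuclei and in the models [5,7,8]. The target has area $A$, its edge is neglected, and $\langle S\rangle=S(r)$ is a continuous function of the distance only. Being a scalar product of unit vectors, $S(r)$ is positive definite. Bochner's theorem [15] then gives

$$S(r)=\int d\mu(k)\,J_0(kr), \tag{7.1}$$

where $\mu$ is the probability distribution of the momentum $k=|\mathbf k|$ transferred to a quark. We have $\sigma=2A(1-S)$ and $\sigma^{el}=A(1-S)^2$, and Section 5 applies with $\nu=A\mu$.

Let $\lambda=2\sin(\phi/2)$, and let $\oint$ denote the average over $0<\phi<2\pi$. The Schwarz inequality and Neumann's formula $J_0^2(u)=\oint J_0(\lambda u)$ give

$$S(r)^2\le\int d\mu\,J_0^2(kr)=\oint S(\lambda r). \tag{7.2}$$

Since $\sigma^{el}=\sigma-A(1-S^2)$, it follows that $\sigma^{el}(r)\le\sigma(r)-\frac12\oint\sigma(\lambda r)$. By (2.7),

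$$F^{el}(Q^2)\le F(Q^2)-\oint\frac{\lambda^2}{2}\,F(Q^2/\lambda^2). \tag{7.3}$$

The weight $\lambda^2/2=1-\cos\phi$ has unit average. From $\ln\lambda^2=-2\sum_{n\ge1}\cos(n\phi)/n$ we also have

$$\oint\frac{\lambda^2}{2}\ln\lambda^2=1. \tag{7.4}$$

Because $F_T$ is convex in $\ln Q^2$, Jensen's inequality shows that the subtracted term in (7.3) is at least $F_T(Q^2/e)$. Using convexity once more,

$$F_T^{el}(Q^2)\le F_T(Q^2)-F_T(Q^2/e)\le\frac{\partial F_T}{\partial\ln Q^2}. \tag{7.5}$$

This is (1.4): *the gap fraction never exceeds the effective anomalous dimension*.

To see that the constant is optimal, take

$$U(\mathbf b)={\rm diag}\left(e^{i\mathbf k_1\cdot\mathbf b},e^{i\mathbf k_2\cdot\mathbf b},e^{i\mathbf k_3\cdot\mathbf b}\right), \tag{7.6}$$

where the $\mathbf k_j$ have a common length $k$, lie at $120^\circ$ to each other, and have a random overall orientation. They sum to zero, so $U\in SU(3)$, and $S(r)=J_0(kr)$. For this field (7.2) and (7.3) are equalities at every $Q^2$.

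As $Q^2\to\infty$, the difference $F_T(Q^2)-F_T(Q^2/\lambda^2)$ tends to $F'_\infty\ln\lambda^2$, and its modulus is bounded by $F'_\infty|\ln\lambda^2|$. Hence (7.4) gives $F_T^{el}/F_T'\to1$.

For comparison, the Gaussian $S(r)$ of [5,7], inserted in (2.4) with $w_T(\infty)=8\mathcal N/3$, gives $F_T^{el}/F_T'\to\ln2$. These models already reach 69% of the largest possible value.

## 8. BUCHMÜLLER SCALING AT FIXED $\beta$

Consider uniform targets with finite $F'_\infty$. Since $F_2\sim F'_\infty\ln Q^2$, the part of (1.1) that can survive at large $Q^2$ is a relation between $x_PF^{D(3)}$ and $F'_\infty$.

We use the known leading-twist diffractive parton distributions $\Phi_f=x\,df^D/d\ln x_P$ of an intact target. These are eqs. (14) and (16) of [5], with the finite-$N_c$ color factor of [8]. With $\bar\beta=1-\beta$ they read

$$\Phi_q=\frac{3A}{8\pi^3}\,\frac{\beta}{\bar\beta}\int_0^\infty d\kappa^2\,G_1^2,\qquad\Phi_g=\frac{A}{\pi^3}\int_0^\infty d\kappa^2\,G_2^2, \tag{8.1}$$

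$$G_n=p^{2-n}\epsilon^n\int_0^\infty r\,dr\,J_n(pr)K_n(\epsilon r)\,[1-S(r)],\qquad p^2=\bar\beta\kappa^2,\quad\epsilon^2=\beta\kappa^2. \tag{8.2}$$

For $n=2$, $S$ and $\mu$ refer to adjoint Wilson lines. At lowest order $x_PF_T^{D(3)}=2\sum e_q^2\,\Phi_q$.

By (7.1), $G_n=\int d\mu\;g_n(\kappa^2/k^2)$. The kernels $g_n$ are known [7,8], but we need a form that displays their monotonicity. We start from

$$\epsilon^n\int_0^\infty r\,dr\,J_n(pr)K_n(\epsilon r)J_0(kr)=\oint\frac{(p+ke^{i\phi})^n}{\kappa^2+k^2+2pk\cos\phi}=\frac{(p-ku)^n}{\kappa^2+k^2-2pku}, \tag{8.3}$$

where $u$ is the smaller root of $pk(1+u^2)=(\kappa^2+k^2)u$. In terms of $\xi=1-ku/p$, which runs from 0 to 1,

$$\frac{\kappa^2}{k^2}=\frac{\xi}{(1-\xi)(\beta+\bar\beta\xi)},\qquad g_n=\bar\beta\left[1-\frac{\xi^{n+1}}{\beta+\bar\beta\xi^2}\right]. \tag{8.4}$$

The derivative of $\kappa^2/k^2$ with respect to $\xi$ is $(\beta+\bar\beta\xi^2)/[(1-\xi)(\beta+\bar\beta\xi)]^2>0$. Hence $g_n$ is non-negative and increases with $k$ at fixed $\kappa$.

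We also have $\int d\kappa^2g_n^2=k^2I_n$, where

$$I_1=\beta^2\bar\beta^2\int_0^1\frac{(1+\xi)^2\,d\xi}{(\beta+\bar\beta\xi)^2(\beta+\bar\beta\xi^2)},\qquad I_2=\bar\beta^2\int_0^1\frac{(\beta+\beta\xi+\xi^2)^2\,d\xi}{(\beta+\bar\beta\xi)^2(\beta+\bar\beta\xi^2)}. \tag{8.5}$$

Let $m_j=\int d\mu\,k^j$, and define

$$\eta=m_1^2/m_2\le1. \tag{8.6}$$

Minkowski's inequality gives $\int d\kappa^2G_n^2\le m_1^2I_n$.

For a lower limit, let $P$ be the probability that $k\ge m_1/2$. The Schwarz inequality gives $m_1\le m_1/2+\sqrt{m_2P}$, so that $P\ge\eta/4$ (the Paley–Zygmund inequality). Monotonicity gives $G_n\ge P\,g_n(4\kappa^2/m_1^2)$. Together these yield

$$\frac{\eta^3}{64}\,m_2I_n\le\int d\kappa^2\,G_n^2\le\eta\,m_2I_n . \tag{8.7}$$

By (5.7), $F'_\infty=Am_2\sum e_q^2/2\pi^3$. Dividing by this, we find for $0<\beta<1$

$$\frac{\eta^3}{64}\,C(\beta)\;\le\;\frac{x_PF_T^{D(3)}(x_P,\beta)}{F'_\infty(x_P)}\;\le\;\eta\,C(\beta), \tag{8.8}$$

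where $C(\beta)=3\beta I_1/2\bar\beta$. Partial fractions give

$$C(\beta)=\frac{3\beta}{2}\left[(1-2\beta)^2-2\beta(1-2\beta)\ln\beta-(1-8\beta\bar\beta)\sqrt{\beta/\bar\beta}\;\arccos\sqrt\beta\right]. \tag{8.9}$$

The field (7.6) has $\eta=1$ and attains the upper limit at all $\beta$ simultaneously. Thus *$C(\beta)$ is the largest scaling coefficient that any uniform color field can produce*. For example, $C(\frac12)=3\pi/16$.

As an independent check, the three terms of (8.9) give

$$\int_0^1\frac{d\beta}{\beta}\,C(\beta)=\frac32\left[\frac13+\frac1{18}+\frac5{18}\right]=1, \tag{8.10}$$

which is the constant found by a different route in (7.5).

Now let the ensemble vary with $x$ in any way. By (8.8), *the diffractive structure function and the inclusive slope have the same small-$x$ behavior, up to bounded factors, if and only if $\eta$ stays bounded away from zero*. The condition fails when the gluon density comes to be dominated by increasingly rare, large momentum transfers. It places no restriction on how fast $A$ or the momentum scale grows. If $\mu$ changes only by a rescaling of $k$, as in [5,7], the ratio in (8.8) is exactly constant.

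The gluon distribution is limited by the same inclusive quantity. Write $U^\dagger\nabla U=i\mathbf a^ct^c$. Then $m_2=\langle\mathbf a^c\cdot\mathbf a^c\rangle/6$ for fundamental lines and $3\langle\mathbf a^c\cdot\mathbf a^c\rangle/8$ for adjoint lines, so their ratio is 9/4 for every field. Equations (5.7), (8.1) and (8.7) give

$$\Phi_q\le\frac{\alpha_s}{6\pi}\,C(\beta)\,x_Pg(x_P),\qquad\Phi_g\le\frac{3\alpha_s}{2\pi}\,I_2(\beta)\,x_Pg(x_P). \tag{8.11}$$

In the field (7.6), six gluon colors receive momentum $\sqrt3k$ and two receive none. This field therefore reaches 3/4 of the gluon limit.

Suppose that (8.1) is used as the input for leading-order DGLAP evolution, as in [5]. That evolution is linear and preserves positivity. The evolved right sides of (8.11) then bound the diffractive distributions at all higher $Q^2$, with gluon radiation included.

## 9. COMMENTS AND CONCLUSIONS

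In [2,3] the gap fraction was a color-counting factor. We have found that, in any eikonal background field, it is limited by the inclusive scaling violation, and we have determined the best limits in terms of $F_2(Q^2/4)/F_2(Q^2)$. The value 1/8 can hold over a finite range of $Q^2$. It can hold asymptotically only if Bjorken scaling is violated by a power. For uniform targets, a common $x$-dependence reduces to a single condition on the field, that $\eta$ not tend to zero.

The limits (1.2)–(1.4) concern the quark-antiquark state. Unlike the Pumplin bound, they do not cover the large-mass states containing gluons. They should therefore be compared with diffraction at moderate and large $\beta$, where the pair dominates. Only (8.11) addresses gluons, and only at leading twist for a uniform target.

We have not determined whether QCD evolution keeps $\eta$ away from zero. Nor do our arguments test the Critical Pomeron, or apply to the hadron-hadron processes also discussed in [3]. Within their domain, however, the limits contain no parameters, and (6.1) must be satisfied configuration by configuration in Wilson line calculations of the kind reported in [9].
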